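\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\T}{\mathsf{T}}
\begin{document}

\begin{center}
{\bf Covariant Vacuum Polarizations on a General Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}

We construct a covariant and manifestly transverse representation of the one loop vacuum polarization from a charged scalar on an arbitrary four-dimensional background. It holds in any convex normal neighborhood, for every mass and curvature coupling, and involves no expansion in the curvature. The structure functions form a $3\times3$ matrix. This matrix is a double integral of the primitive diagram along the geodesic joining the two points, plus one term linear in the Ricci tensor. No representation valid for all transverse kernels can have fewer components. On de Sitter only one function survives, and we evaluate it in closed form for every positive mass. We also disprove the proposal of Leonard, Prokopec and Woodard that two particular structure functions suffice on a general background. It fails for every mass on a large class of Einstein spaces, including Schwarzschild--de Sitter.

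\section{Introduction}\label{intro}

This paper is about how to write the vacuum polarization of scalar quantum electrodynamics so that general covariance and gauge invariance are both manifest. The desired form is
\begin{equation}
i\bigl[{}^{\mu}\Pi^{\nu}\bigr](x;x')\equiv\sqrt{-g}\sqrt{-g'}\,\Pi^{\mu\nu'},\qquad
\Pi^{\mu\nu'}=D_\rho D_{\kappa'}T^{\mu\rho\nu'\kappa'}\equiv (DD'T)^{\mu\nu'},
\label{rep}
\end{equation}
with $T$ antisymmetric in each index pair. It permits renormalization in position space without loss of transversality.

Leonard, Prokopec and Woodard (LPW) \cite{LPW} put the de Sitter results \cite{PTW,PP} in this form. They needed two structure functions for homogeneous and isotropic states and one for de Sitter invariant states. They computed the latter through the first two orders of a small mass expansion. For a general metric they proposed
\begin{equation}
T^{\mu\rho\nu'\kappa'}=f_1\,\sigma^{\mu[\nu'}\sigma^{\kappa']\rho}
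+f_2\,\sigma^{[\mu}\sigma^{\rho][\nu'}\sigma^{\kappa']},
\label{LPWansatz}
\end{equation}
where $\sigma$ is half the squared geodesic distance and its indices denote covariant derivatives. In a sequel \cite{LPW2} they argued that the number of structure functions lies between two and six, and asked for tighter bounds.

Much more is now known about symmetric backgrounds. Two functions suffice for any spatially flat cosmology \cite{TTW}. On de Sitter the exact mass dependence is available in spectral form, both for the current correlator \cite{KL} and for the full one loop self-energy \cite{BPST}. On general backgrounds one has expansions in the curvature \cite{DH,BV} and results in the Penrose limit \cite{HS}. We know of no explicit covariant $T$ for a general metric, and of no test of (\ref{LPWansatz}).

Our main result is the formula (\ref{main}) for such a $T$. Three familiar tools enter its derivation: the Fock--Schwinger gauge, imposed at both points; Riemann's method for hyperbolic equations \cite{CH}; and Jacobi fields, whose importance for vacuum polarization was stressed in \cite{HS}. Geodesic homotopy operators for smooth bi-forms have appeared in information geometry \cite{Ciaglia}. Here the kernel is singular, and this gives rise to an extra term.

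We work on a convex normal neighborhood $U$ of a smooth, globally hyperbolic, four-dimensional spacetime, with the conventions of \cite{PPV}. The geodesic from $x'=z_0$ to $x=z_1$ is $z_\lambda$. Its tangents at the ends are $v^\mu=\sigma^\mu$ and $v^{\mu'}=-\sigma^{\mu'}$, and its length is $\ell=|2\sigma|^{1/2}$. The van Vleck determinant is $\Delta$, and $\omega^{\mu\nu'}$ is the matrix inverse of $\sigma_{\mu\nu'}$. A kernel is \emph{transverse} if both its divergences vanish. It is \emph{symmetric} if it is unchanged by exchanging the points together with their indices.

Let $\mathcal A$ denote the finite sums of terms $\sigma^{-k}\ln^j\!\sigma$ times a smooth bitensor, with $\sigma$ read as $\sigma+i0$. These are distributions for $x\neq x'$. If such a sum vanishes off the light cone, then its coefficients vanish to infinite order on the cone, and the distribution vanishes too. Identities in $\mathcal A$ therefore need only be proved on non-null geodesics.

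To expand about coincidence we write $x=\exp_z(\xi/2)$, $x'=\exp_z(-\xi/2)$ and transport all indices to the midpoint $z$. Taylor's theorem gives a series of terms of \emph{degree} $n$. Each is a polynomial in $\xi$ divided by a power of $\xi^2$, of net degree $n$, possibly multiplied by powers of $\ln\xi^2$. It has parity $(-1)^n$ in $\xi$, and it is determined by its values for spacelike $\xi$. On the lowest term $D$ and $D'$ act as $\pm\partial/\partial\xi$. We write $\vartheta\equiv\ell\partial_\ell$. On terms of degree $n$ this operator is $n$ plus a nilpotent part, so $\vartheta-c$ is invertible unless $c=n$.

Section~\ref{general} solves (\ref{rep}) for smooth kernels and counts the structure functions. Section~\ref{scalar} treats the one loop kernel, renormalizes it and specializes to de Sitter. Section~\ref{nogo} shows that (\ref{LPWansatz}) fails. We discuss the results in section~\ref{discuss}.

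\section{A General Transverse Kernel}\label{general}

In this section we show that every smooth transverse kernel on $U\times U$ has the form (\ref{rep}), with $T=v\wedge Y\wedge v'$ defined by
\begin{equation}
T^{\mu\rho\nu'\kappa'}=v^\rho v^{\kappa'}Y^{\mu\nu'}-v^\mu v^{\kappa'}Y^{\rho\nu'}
-v^\rho v^{\nu'}Y^{\mu\kappa'}+v^\mu v^{\nu'}Y^{\rho\kappa'}.
\label{polar}
\end{equation}
Only $Y$ modulo the tangents matters, so it has nine components. We first reduce nine of the sixteen equations (\ref{rep}) to a problem on a single geodesic, and solve it. We then show that the other seven follow from transversality. The last subsection proves that nine is the minimum.

\subsection{The Screen Equation}

Parameterize a non-null geodesic by proper length, with $x$ at $s$, $x'$ at $t$, and $\ell=s-t$. Let $u=v/\ell$. We call the space orthogonal to $u$ the \emph{screen}, and use a parallel frame for it. Transposes are taken with the metric.

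Let $S(s,t)$ be the screen Jacobi matrix with $S=0$ and $\partial_sS=1$ at $s=t$. Then $\Delta=\ell^3/\det S$. Define
\begin{equation}
A\equiv(\partial_sS)S^{-1},\qquad A'\equiv-S^{-1}\partial_tS,\qquad B\equiv(S^{-1})^\T .
\end{equation}
The matrices $A$ and $A'$ are symmetric, and all three equal $1/\ell$ in flat space. Every screen Jacobi field obeys
\begin{equation}
\dot J(s)=AJ(s)-BJ(t),\qquad \dot J(t)=B^\T J(s)-A'J(t).
\label{Jacobi}
\end{equation}
These relations give the change in $u$ when the endpoints move, so
\begin{equation}
D_\rho u^\mu=A^\mu{}_\rho,\quad D_{\rho'}u^\mu=-B^\mu{}_{\rho'},\quad
D_\rho u^{\mu'}=B_\rho{}^{\mu'},\quad D_{\rho'}u^{\mu'}=-A'^{\mu'}{}_{\rho'}.
\label{Du}
\end{equation}
Differentiating the second relation (\ref{Jacobi}) with respect to $s$ gives $\partial_sA'=-B^\T B$. We also have $\partial_s\ln\det S=\tr A$ and $\partial_t\ln\det S=-\tr A'$.

Any kernel can be split as
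\begin{equation}
\Pi^{\mu\nu'}=\Pi_\perp^{\mu\nu'}+u^\mu\alpha^{\nu'}+\beta^\mu u^{\nu'}+\gamma\,u^\mu u^{\nu'},
\label{split}
\end{equation}
where $\Pi_\perp$, $\alpha$ and $\beta$ lie in the screens. A hat will denote multiplication by $\det S$.

Set $X\equiv\ell^2Y_\perp$, so that $T=u\wedge X\wedge u'$. From (\ref{Du}) the primed divergence is
\begin{equation}
D_{\kappa'}T^{\mu\rho\nu'\kappa'}=u^\rho K^{\mu\nu'}-u^\mu K^{\rho\nu'}+(XB^\T-BX^\T)^{\mu\rho}u^{\nu'}.
\end{equation}
Here $K=\partial_tX+X(A'-\tr A')$, plus a term along $u^{\nu'}$ which drops out of the next step. Taking the unprimed divergence and projecting on both screens gives $\det S\,(DD'T)_\perp=L\hat X$, where
\begin{align}
L\hat X&\equiv(\partial_s-A)(\partial_t\hat X+\hat XA')+(\hat XB^\T-B\hat X^\T)B\nonumber\\
&=\partial_s\partial_t\hat X-A\,\partial_t\hat X+(\partial_s\hat X)A'-A\hat XA'-B\hat X^\T B .
\label{L}
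\end{align}
No derivatives across the geodesic remain.

We record two special cases for later use. For a scalar $\psi$ the first line of (\ref{L}) gives
\begin{equation}
L[\psi S]=(\partial_s\partial_t\psi)\,S.
\label{LS}
\end{equation}
If moreover space is flat and $\psi$ depends only on $\xi$, then $DD'T$ has the components
\begin{equation}
\ell^4(DD'T)_\perp=-\vartheta(\vartheta-1)\psi,\qquad
\ell^4\alpha=\ell^4\beta=(\vartheta-1)\nabla\psi ,
\label{flat}
\end{equation}
where $\nabla$ is the gradient with respect to the direction $u$. Indeed, $DD'T$ is then a symmetric matrix, so $\alpha=\beta$, and transversality reads $\vartheta(\ell^4\alpha)=\vartheta(\vartheta-1)\nabla\psi$. For $\psi\propto\ell^m$ both sides are polynomial in $m$, so the factor $\vartheta$ may be cancelled. Logarithms follow by differentiating in $m$.

\subsection{Solution by Jacobi Fields}\label{riemann}

For two Jacobi fields $J_1$ and $J_2$, relations (\ref{Jacobi}) and (\ref{L}) imply
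\begin{equation}
L\bigl[J_1(s)J_2(t)^\T\bigr]=-B\bigl[J_1(t)J_2(s)^\T+J_2(t)J_1(s)^\T\bigr]B .
\end{equation}
The right side is symmetric in $J_1$ and $J_2$. Hence $L$ annihilates $J_1(s)J_2(t)^\T-J_2(s)J_1(t)^\T$.

Given $t\le t'<s'\le s$, let $P$ and $Q$ be the Jacobi matrices with $P(s')=Q(t')=1$ and $P(t')=Q(s')=0$. Define
\begin{equation}
\mathcal R(s,t;s',t')\equiv P(s)\,\hat\Pi_\perp(s',t')\,Q(t)^\T-Q(s)\,\hat\Pi_\perp(s',t')^\T P(t)^\T .
\end{equation}
We have just shown that $L\mathcal R=0$. On $t'=t$ we have $\mathcal R=P(s)\hat\Pi_\perp$, so $\partial_s\mathcal R=A\mathcal R$ there. On $s'=s$ we have $\mathcal R=\hat\Pi_\perp Q(t)^\T$, so $\partial_t\mathcal R=-\mathcal RA'$ there. Now put
\begin{equation}
\hat X(s,t)=-\int_t^s\!ds'\int_t^{s'}\!dt'\,\mathcal R(s,t;s',t').
\label{Xsol}
\end{equation}
Differentiation gives
\begin{align}
L\hat X={}&\mathcal R(s,t;s,t)+\int_t^s\!ds'\,(\partial_s\mathcal R-A\mathcal R)_{t'=t}\nonumber\\
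&-\int_t^s\!dt'\,(\partial_t\mathcal R+\mathcal RA')_{s'=s}-\iint L\mathcal R\;=\;\hat\Pi_\perp(s,t).
\end{align}
Transversality has not been used. The integrals converge for smooth $\Pi$, because the two factors of $1/(s'-t')$ in $P$ and $Q$ are compensated by $\det S(s',t')$.

In terms of the affine parameter, (\ref{Xsol}) says $Y=\mathcal K\Pi$, with
\begin{align}
\mathcal K\Pi\equiv-\Delta(x;x')\int_0^1\!db\int_0^b\!da\,\frac{(b-a)^3}{\Delta(z_b;z_a)}
\Bigl[&P(1)\,\Pi(z_b;z_a)\,Q(0)^\T\nonumber\\
&-Q(1)\,\Pi(z_b;z_a)^\T P(0)^\T\Bigr].
\label{K}
\end{align}
Here $P$ and $Q$ are the full $4\times4$ Jacobi matrices with $P(b)=Q(a)=1$ and $P(a)=Q(b)=0$. No screen projection is needed, because (\ref{polar}) removes the tangential parts.

There are no conjugate points in $U$, so $(b-a)P$ and $(b-a)Q$ are smooth in $(a,b,x,x')$. Thus (\ref{K}) extends smoothly to null and coincident points. The substitution $(a,b)\to(1-b,1-a)$ shows that $\mathcal K$ takes symmetric kernels to symmetric ones.

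\subsection{The Remaining Components}\label{remaining}

The difference $N=\Pi-DD'T$ is transverse and has $N_\perp=0$. We need the following fact.

\medskip\noindent\emph{Let $N\in\mathcal A$ be transverse, with $N_\perp=0$. Then $N=0$ in either of two cases: (a) $N$ is smooth; (b) $N$ is symmetric and its component $\alpha$ has no term of degree $-4$.}\medskip

By (\ref{Du}) and (\ref{split}), transversality implies
\begin{equation}
\partial_s\hat\alpha+B^\T\hat\beta=0,\qquad
\partial_t\hat\beta-B\hat\alpha=0,\qquad
\partial_s\hat\gamma+\det S\,D_\mu\beta^\mu=0 .
\label{dirac}
\end{equation}
Suppose $N$ has a lowest nonzero term, of degree $n$. Its hatted components have degree $n+3$ and obey $(\vartheta\pm1)(\hat\alpha\pm\hat\beta)=0$. When $\hat\beta=0$ they also obey $\vartheta\hat\gamma=0$. This leaves three possibilities:
\begin{equation}
n=-4,\ \ \alpha=\beta\neq0;\qquad n=-3,\ \ \alpha=\beta=0;\qquad n=-2,\ \ \alpha=-\beta\neq0 .
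\end{equation}
None occurs in case (a). In case (b) the first is excluded by hypothesis. Symmetry and parity require $N^\T=(-1)^nN$ for the term of degree $n$, which excludes the other two.

The whole expansion of $N$ therefore vanishes. On any fixed non-null geodesic segment we then have $N=O(\ell^p)$ for every $p$, and $|B|\le c/\ell$ for some constant $c$. Let $m_p$ be the supremum of $(|\hat\alpha|+|\hat\beta|)/\ell^p$ over subsegments. Integrating the first two equations (\ref{dirac}) from coincidence gives $m_p\le2c\,m_p/p$. Taking $p>2c$ shows that $\alpha=\beta=0$. The third equation then gives $\gamma=0$, which proves the claim.

Case (a) establishes that
\begin{equation}
\Pi=DD'\bigl(v\wedge\mathcal K\Pi\wedge v'\bigr)\qquad\text{for every smooth transverse }\Pi .
\label{smooth}
\end{equation}

\subsection{Counting Structure Functions}\label{count}

Suppose that, near some pair $x\ne x'$, every smooth transverse kernel can be written as a fixed linear differential operator of order $q$, with smooth coefficients, acting on $r$ smooth functions. Then the Taylor polynomials of order $n$ of such kernels span a space of dimension at most $r\binom{n+q+8}{8}$.

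On the other hand, transversality says only that the density $\sqrt{-g}\sqrt{-g'}\,\Pi$ has vanishing coordinate divergences. The divergence-free polynomial vector fields of degree $j$ in four variables have dimension $4\binom{j+3}{3}-\binom{j+2}{3}\ge3\binom{j+3}{3}$. Products of one such field in $x$ with one in $x'$ supply at least $9\binom{n+8}{8}$ independent Taylor polynomials. Letting $n\to\infty$ gives
\begin{equation}
r\ge9 .
\end{equation}

Restricting to symmetric kernels does not help, provided a function and its reflection $f(x';x)$ are counted separately. Each of our polynomial kernels is $DD'T$ for some $T$, by the ordinary Poincar\'e lemma. Cutting $T$ off near $(x,x')$ and adding its reflection gives a symmetric kernel with the same Taylor series.

For a symmetric kernel, $Y$ consists of three reflection-even diagonal entries and three pairs related by reflection. Counting each pair once gives the six functions that \cite{LPW2} suggested as an upper bound. Equation (\ref{smooth}) realizes that bound, and none of the nine components can be dispensed with.

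\section{A Charged Scalar}\label{scalar}

We now apply these results to the one loop diagrams. The first subsection reviews the primitive result, and the second finds its structure matrix. The third deals with coincident points, and the last gives the closed form on de Sitter.

\subsection{The Primitive Result}

Consider a charged scalar of any mass and curvature coupling, in a Gaussian Hadamard state which is invariant under charge conjugation. Its propagator is
\begin{equation}
G=\frac{\Delta^{1/2}}{8\pi^2\sigma}+V\ln\sigma+W,
\label{Had}
\end{equation}
with $V$ and $W$ smooth, real and symmetric \cite{DF}. The seagull diagram and the counterterm are local, so for $x\neq x'$,
\begin{equation}
\Pi_{\mu\nu'}=2e^2\bigl(\partial_\mu G\,\partial_{\nu'}G-G\,\partial_\mu\partial_{\nu'}G\bigr)
=-2e^2G^2\,\partial_\mu\partial_{\nu'}\ln G .
\label{prim}
\end{equation}
This kernel is symmetric and lies in $\mathcal A$. It is transverse by the scalar field equation. Its lowest screen term is
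\begin{equation}
p_0\equiv-\frac{e^2}{4\pi^4\ell^6}
\end{equation}
times the identity.

We also need the lowest terms of $\alpha$ and $\beta$. Through second order in $\xi$,
\begin{equation}
\ln G=-\ln(8\pi^2\sigma)+\tfrac1{12}R_{\mu\nu}\xi^\mu\xi^\nu+8\pi^2\sigma\bigl[V(z;z)\ln\sigma+W(z;z)\bigr]+\dots
\end{equation}
For any function of $\sigma$ alone, $\partial_\mu\partial_{\nu'}$ produces no $\alpha$ or $\beta$. Gradients of $V(z;z)$ and $W(z;z)$ are of higher degree. Only the Ricci term contributes, so
\begin{equation}
\alpha[\Pi]=\beta[\Pi]=\frac{e^2}{48\pi^4\ell^4}\,(R^\mu{}_\nu u^\nu)_\perp+\text{higher degree}.
\label{alphaPi}
\end{equation}

\subsection{The Structure Matrix}

The integral (\ref{K}) now diverges at $a=b$. We regulate it by setting $\Pi_\epsilon\equiv(\mu_0^2\sigma)^\epsilon\Pi$, with $\mu_0$ any mass scale.

Because $\sigma(z_b;z_a)=(b-a)^2\sigma(x;x')$, the integrand is a finite sum of smooth functions times powers and logarithms of $\sigma$ and $b-a$. Taylor expansion in $b-a$ continues $\mathcal K\Pi_\epsilon$ meromorphically from large ${\rm Re}\,\epsilon$. The result is $\sigma^\epsilon$ times an element of $\mathcal A$, with no terms of degree below $2\epsilon-6$. Let FP denote the constant term of the Laurent series at $\epsilon=0$.

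Section~\ref{riemann} applies directly for large ${\rm Re}\,\epsilon$. By continuation, the screen part of
\begin{equation}
N_\epsilon\equiv\Pi_\epsilon-DD'\bigl(v\wedge\mathcal K\Pi_\epsilon\wedge v'\bigr)
\end{equation}
vanishes identically. Therefore $N\equiv{\rm FP}\,N_\epsilon$ is symmetric and transverse, lies in $\mathcal A$, and has $N_\perp=0$. By section~\ref{remaining}, the only obstruction to its vanishing is the degree $-4$ term of $\alpha[N]$.

This term is not zero, because the regulator spoils transversality. On a spacelike geodesic $D_\mu N_\epsilon^{\mu\nu'}=(2\epsilon/\ell)u_\mu\Pi_\epsilon^{\mu\nu'}$, and similarly at $x'$. The components of $N_\epsilon$ therefore obey
\begin{equation}
\partial_s\hat\alpha+B^\T\hat\beta=\frac{2\epsilon}{\ell}\,\hat\alpha[\Pi_\epsilon],\qquad
\partial_t\hat\beta-B\hat\alpha=-\frac{2\epsilon}{\ell}\,\hat\beta[\Pi_\epsilon].
\end{equation}
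For generic $\epsilon$ the operators $\vartheta\pm1$ are invertible in every degree. Hence $\hat\alpha$ and $\hat\beta$ begin at degree $2\epsilon-1$, as do $\hat\alpha[\Pi_\epsilon]$ and $\hat\beta[\Pi_\epsilon]$. In that degree $\hat\alpha=\hat\beta$, and the first equation becomes $2\epsilon\hat\alpha=2\epsilon\hat\alpha[\Pi_\epsilon]$. The factors of $\epsilon$ cancel, so the degree $-4$ term of $\alpha[N]$ is exactly the one displayed in (\ref{alphaPi}).

We cancel it with a homogeneous solution of the screen equation. By (\ref{LS}), $\hat X=\psi S$ is such a solution if $\psi$ is a function of $s$ plus a function of $t$. Choose
\begin{equation}
\psi=-\frac{e^2}{192\pi^4}\Bigl[R_{\mu\nu}u^\mu u^\nu+R_{\mu'\nu'}u^{\mu'}u^{\nu'}\Bigr].
\end{equation}
Its lowest term has degree zero, so (\ref{flat}) gives
\begin{equation}
\ell^4\alpha=-\nabla\psi=\frac{e^2}{48\pi^4}(R^\mu{}_\nu u^\nu)_\perp ,
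\end{equation}
which matches (\ref{alphaPi}). Using $S=-\ell\,\omega_\perp$ and $\det S=\ell^3/\Delta$, we can write this solution as a symmetric element of $\mathcal A$. On timelike geodesics that expression differs by an overall sign and is still a homogeneous solution.

Case (b) of section~\ref{remaining} now gives our main result. \emph{For all $x\neq x'$ in $U$, including null separations, the kernel (\ref{prim}) equals $DD'(v\wedge Y\wedge v')$, where}
\begin{equation}
\boxed{\;Y={\rm FP}\,\mathcal K\bigl[(\mu_0^2\sigma)^\epsilon\Pi\bigr]
+\frac{e^2\Delta}{1536\pi^4\sigma^3}\Bigl[R_{\mu\nu}v^\mu v^\nu+R_{\mu'\nu'}v^{\mu'}v^{\nu'}\Bigr]\,\omega\;}
\label{main}
\end{equation}
This holds for every $\mu_0$, so the scale drops out of $DD'T$.

\subsection{Renormalization}

In flat space the bracket in (\ref{K}) reduces to $\Pi/(b-a)$ for a symmetric matrix. The lowest screen term of $Y$ is therefore
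\begin{equation}
-p_0\;{\rm FP}\!\int_0^1\!d\lambda\,(1-\lambda)\lambda^{2\epsilon-4}=\frac{e^2}{24\pi^4\ell^6}.
\end{equation}
It makes $T$ logarithmically divergent. The rest of $T$ has scaling degree at most three, and so has a unique extension to $x=x'$ with the same scaling degree \cite{BF}. We extend the lowest term by the usual identity of differential renormalization \cite{FJL},
\begin{equation}
\frac{\xi^\mu\xi^\nu}{(\xi^2)^3}\longrightarrow\frac18\,\partial^\mu\partial^\nu\frac1{\xi^2}
-\frac{\eta^{\mu\nu}}{16}\,\partial^2\frac{\ln(\mu_R^2\xi^2)}{\xi^2}.
\end{equation}
Call the result $T_{\rm ren}$. Then $\Pi_{\rm ren}\equiv DD'T_{\rm ren}$ is transverse on all of $U\times U$, and agrees with (\ref{prim}) away from coincidence.

Any other local, covariant, gauge invariant renormalization differs from this by a transverse differential operator of order at most two. Its coefficients are built from the metric, the mass and coincidence limits of $W$. The second order part is Lorentz invariant with constant coefficients, so transversality makes it a multiple of the Maxwell operator. After subtracting that, a first order part would need a covariant tensor of dimension one, and there is none. A term of order zero cannot be transverse.

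Thus the seagull diagram is included automatically, and the only freedom is a finite field strength renormalization. The same argument is familiar for the Dirac current \cite{SZ}.

\subsection{De Sitter Background}

Set $H=1$, let $M^2>0$ include the curvature coupling, and take the de Sitter invariant state. Write $Z=\cos\ell=1-y/2$, where $y$ is the length function of \cite{LPW}, and $w=1-Z^2$. In this subsection a prime denotes $d/dZ$. With $\nu^2=\frac94-M^2$,
\begin{gather}
G=\frac{\Gamma(\frac32+\nu)\Gamma(\frac32-\nu)}{16\pi^2}\;
{}_2F_1\Bigl(\tfrac32+\nu,\tfrac32-\nu;2;\tfrac{1+Z}2\Bigr),\\
(w^2G')'=M^2wG .
\label{ode}
\end{gather}

Here $S=\sin\ell$ and $\hat X=\psi(\ell)S$. By (\ref{LS}) the screen part of $DD'T$ is $-\psi_{\ell\ell}/w$. For invariant kernels, transversality reads $\partial_\ell(\gamma\sin^3\ell)=3w\Pi_\perp$. Since $\gamma$ is a local expression in $\psi$, it follows that $\gamma=-3\psi_\ell/\sin^3\ell$, and that matching $\gamma$ also matches $\Pi_\perp$. Reading $\gamma$ from (\ref{prim}) gives
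\begin{equation}
\psi'=-\frac{2e^2}{3}\,w\bigl(wG'^2-3ZGG'-M^2G^2\bigr).
\label{psieq}
\end{equation}
The bracket is the combination which sources the structure function $\gamma(y)$ of \cite{LPW}.

This equation can be integrated exactly. Let $q\equiv2ZG-wG'$ and $\dot G\equiv\partial G/\partial M^2$. Equation (\ref{ode}) implies $q'=(2-M^2)G$, and from it one verifies
\begin{align}
w^2G'^2&=(w^2GG')'-M^2wG^2,\\
2ZwGG'&=(ZwG^2)'-(3w-2)G^2,\\
wG^2&=\bigl[w^2(G\dot G'-G'\dot G)\bigr]',\\
2G^2&=\Bigl[ZwG^2+\frac{q\,(wG+Zq)}{2-M^2}\Bigr]'.
\end{align}
The constant in $\psi$ does not affect $DD'T$, and we fix it by regularity at the antipodal point $Z=-1$. The result is
\begin{align}
\psi=\frac{2e^2}{3}\Bigl\{&3ZwG^2-w^2GG'-2\nu^2w^2(G\dot G'-G'\dot G)\nonumber\\
&+\frac{3\,[\,q(wG+Zq)+4G(-1)^2\,]}{2(2-M^2)}\Bigr\}.
\label{dS}
\end{align}
The pole at $M^2=2$ is removable. In the $y$ basis of \cite{LPW} the structure functions are $f_1=0$ and $f_2=-\psi/(2w^2)$. This replaces their small mass expansion by an expression valid for every positive mass. It is a position space counterpart of the spectral results \cite{KL,BPST}.

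\section{Two Structure Functions Are Not Enough}\label{nogo}

The count of section~\ref{count} concerns all transverse kernels, so it leaves open whether the particular kernel (\ref{prim}) has the form (\ref{LPWansatz}). This section shows that in general it does not.

Let the background be an Einstein space. Suppose that along some null geodesic, with parallel tangent $k$ and parallel complex null screen vector $m$,
\begin{equation}
\frac{d^2}{d\lambda^2}\bigl(C_{\mu\rho\nu\kappa}\,m^\mu k^\rho m^\nu k^\kappa\bigr)\neq0
\label{hyp}
\end{equation}
at some point. \emph{Then, for any mass and any of the states considered above, no $f_1,f_2\in\mathcal A$ make (\ref{LPWansatz}) reproduce (\ref{prim}) near that point.} The $f_i$ may depend on the state and need not be covariant.

The first subsection evaluates (\ref{LPWansatz}) to linear order in the Weyl tensor. The second turns this into an exact obstruction. Spacelike separations suffice throughout.

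\subsection{Linear Order in the Weyl Tensor}

Absorb constants and powers of $\sigma$ by writing (\ref{LPWansatz}) as
\begin{equation}
T=h\,\bigl(\sigma^{\mu\nu'}\sigma^{\rho\kappa'}-\sigma^{\mu\kappa'}\sigma^{\rho\nu'}\bigr)
+\frac{\psi}{\ell}\,u\wedge B\wedge u',
\label{hpsi}
\end{equation}
where $h\propto f_1$ and $\psi\propto\sigma^2f_2$. For now let $h$ and $\psi$ depend only on $\ell$. Drop the Ricci tensor and all terms quadratic in the curvature. Then $\Delta=1$, $S=\ell(1+\delta)$ and $\ell B=1-\delta$. With $E_{\mu\nu}\equiv C_{\mu\rho\nu\kappa}u^\rho u^\kappa$, we need the two integrals
\begin{equation}
\delta=-\frac1\ell\int_t^s\!dr\,(s-r)(r-t)E(r),\qquad
\iota\equiv-\ell\int_t^s\!dr\,E(r).
\end{equation}
Direct differentiation gives
\begin{equation}
\ell(\partial_s-\partial_t)\delta=\iota-2\delta,\qquad \ell^2\partial_s\partial_t\delta=-2\delta .
\label{deltaid}
\end{equation}
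Being of first order, $\delta$ can be treated as the flat space tensor
\begin{equation}
\delta^{\mu\nu}=-\int_0^1\!d\lambda\,\lambda(1-\lambda)\,C^{\mu\rho\nu\kappa}(z_\lambda)\,\xi_\rho\xi_\kappa .
\end{equation}
The Weyl tensor is traceless, divergence-free and harmonic at this order, so
\begin{equation}
\xi_\mu\delta^{\mu\nu}=\partial_\mu\delta^{\mu\nu}=\partial'_\nu\delta^{\mu\nu}=\partial\!\cdot\!\partial'\,\delta^{\mu\nu}=0 .
\label{deltadiv}
\end{equation}

In the first term of (\ref{hpsi}) substitute $\sigma^{\mu\nu'}=\omega^{\mu\nu'}+2\delta^{\mu\nu'}$. The tensor $\Delta(\omega^{\mu\nu'}\omega^{\rho\kappa'}-\omega^{\mu\kappa'}\omega^{\rho\nu'})$ is divergence-free at both points, because its density consists of minors of the Jacobian $\partial_\mu\partial_{\nu'}\sigma$. Both derivatives therefore act on $h$, giving the screen part
\begin{equation}
-(1+\delta)\,p,\qquad p\equiv h_{\ell\ell}+2h_\ell/\ell .
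\label{c1}
\end{equation}
By (\ref{deltadiv}), only one of the four cross terms between $\omega$ and $\delta$ survives. It gives
\begin{equation}
-2\,\partial\!\cdot\!\partial'(h\delta)=2\Bigl(p+\frac{h_\ell}\ell\Bigr)\delta+\frac{2h_\ell}{\ell}(\iota-2\delta).
\label{c2}
\end{equation}

The second term of (\ref{hpsi}) has $\hat X=\psi S-2\ell\psi\delta$. In flat space $L[\ell\phi]=\ell\,\partial_s\partial_t\phi$ for any symmetric matrix $\phi$. Together with (\ref{LS}), this gives the screen part
\begin{equation}
-\ell^{-2}\bigl[\psi_{\ell\ell}(1+\delta)+2\partial_s\partial_t(\psi\delta)\bigr].
\label{c3}
\end{equation}
Add (\ref{c1})--(\ref{c3}), use (\ref{deltaid}), and define $\Gamma\equiv\ell^3h_\ell+\vartheta\psi$. The result is
\begin{equation}
\ell^4(DD'T)_\perp=-\bigl[(\vartheta-1)\Gamma\bigr](1-\delta)+2\Gamma(\iota-\delta)-2\bigl[(\vartheta-2)\psi\bigr]\delta .
\label{key}
\end{equation}

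By comparison, inserting $G=1/(8\pi^2\sigma)$ in (\ref{prim}) gives
\begin{equation}
\Pi_\perp=p_0\,(1-\delta).
\label{target}
\end{equation}
The last two terms of (\ref{key}) would therefore have to cancel. About the midpoint,
\begin{equation}
\delta=-\frac{\ell^2}{6}E-\frac{\ell^4}{240}\ddot E+\dots,\qquad
\iota=-\ell^2E-\frac{\ell^4}{24}\ddot E+\dots
\end{equation}
Cancelling the terms in $E$ and in $\ddot E$ requires, respectively,
\begin{align}
(\vartheta-2)\psi&=5\Gamma,\label{five}\\
(\vartheta-2)\psi&=9\Gamma.\label{nine}
\end{align}
These are incompatible unless $\Gamma=0$.

\subsection{The Obstruction}

We must show that the conflict survives when we restore the mass, the state, the cosmological constant $\Lambda$, the nonlinear curvature terms and general $h,\psi\in\mathcal A$. To do this we sort each term of the midpoint expansion by the Lorentz representation $(j_1,j_2)$ of its coefficient. Conjugate representations are understood.

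A scalar function of $\xi$ decomposes into harmonics of rank $l$, of type $(\frac l2,\frac l2)$. In an Einstein space the curvature tensors of dimension two are $\Lambda$, of type $(0,0)$, and $C$, of type $(2,0)$. Those of dimension four are the totally symmetrized spinor part of $DDC$, of type $(3,1)$, and quadratic expressions in $\Lambda$ and $C$ \cite{PR}. The quadratic expressions contain no $(3,1)$ part. The coefficients of $C$ and of the $(3,1)$ tensor in any expansion are thus universal, and can be read from the linear calculation above.

Condition (\ref{hyp}) implies that the $(3,1)$ part of $\ddot E$ is nonzero. Indeed, $\ell^4\ddot E_{\mu\nu}$ is polynomial in $\xi$, and evaluating it at $\xi=k$ and contracting with $m^\mu m^\nu$ isolates that part. We restrict to a nonempty open set on which both it and $C$ are nonzero. On this set $E$ is also nonzero as a function of $u$.

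Suppose a solution $h,\psi$ exists. Because $\Pi$ is symmetric, we may symmetrize both functions, after which they contain only even degrees and even harmonics. Say that the degree $j$ term of $\psi$ and the degree $j-2$ term of $h$ have \emph{level} $j$. They first contribute to $DD'T$ in degree $j-4$, through the flat space operator.

For $j\le0$ the flat operator is injective on harmonics with $l\ge2$. To see this, note that $h$ contributes $\partial^\mu\partial^\nu h-\eta^{\mu\nu}\partial^2h$, while the screen part from $\psi$ is pure trace. The trace-free screen part is therefore the trace-free Hessian of $h$ on the space of directions, which vanishes only for $l\le1$. Once $h=0$, the component $\alpha$ in (\ref{flat}) forces $\nabla\psi=0$.

The argument now has four steps.

\emph{Step 1: there are no levels below $-2$.} Let $j\le-4$ be the lowest level. The kernel $\Pi$ has no term of degree $j-4$. By injectivity, the level $j$ terms depend on $\xi$ only through $\ell$, and (\ref{key}) gives $(\vartheta-1)\Gamma=0$. Hence $\Gamma=0$.

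Next consider the $(2,0)$ part in degree $j-2$, which is absent from $\Pi$. The level $j+2$ terms contribute only types $(\frac l2,\frac l2)$. So do second derivatives of the level $j$ coefficients with respect to $z$. Therefore (\ref{five}) holds, and $\psi=0$. Then $\Gamma=0$ gives $h=0$ at this level as well.

\emph{Step 2: level $-2$ is fixed.} The lowest term of $\Pi$ is Lorentz invariant, so the level $-2$ terms again depend on $\xi$ only through $\ell$. Comparing (\ref{key}) with (\ref{target}) gives
\begin{equation}
\Gamma=\tfrac13\ell^4p_0=-\frac{e^2}{12\pi^4\ell^2}\neq0 .
\label{Gamma}
\end{equation}
The $(2,0)$ part in degree $-4$ again yields (\ref{five}). These two equations determine $h$ and $\psi$ at this level uniquely, with coefficients independent of $z$.

\emph{Step 3: level $0$ has only $l=0$.} In an Einstein space the second order corrections to $G$ depend on $\xi$ only through $\xi^2$. Thus the degree $-4$ term of $\Pi$ contains only the types $(0,0)$ and $(2,0)$. The same is true of what level $-2$ contributes in that degree. Injectivity then removes all harmonics with $l\geq2$ from level $0$.

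\emph{Step 4: the $(3,1)$ part in degree $-2$.} Level $2$ contributes only types $(\frac l2,\frac l2)$. Level $0$ contributes scalars times $\Lambda$ or $C$, and second derivatives of scalars. None of these contains $(3,1)$. For the same reasons, the second and fourth order corrections to $G$ contribute no $(3,1)$ part to $\Pi$.

What remains is exactly the $\ddot E$ term of (\ref{key}) at level $-2$, and that of (\ref{target}). Hence (\ref{nine}) holds. With (\ref{five}) this forces $\Gamma=0$, contradicting (\ref{Gamma}). The proof is complete.

For an example, take Schwarzschild--de Sitter with nonzero mass parameter $\mathsf M$ and any $\Lambda$, including zero. On a null geodesic of angular momentum $\mathsf L$, the Weyl component in (\ref{hyp}) is a constant multiple of $\mathsf M\mathsf L^2/r^5$, and $\ddot r=\mathsf L^2(r-3\mathsf M)/r^4$. Condition (\ref{hyp}) therefore holds at any radial turning point with $r\neq3\mathsf M$. An arbitrarily light black hole is enough to spoil the two function form.

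\section{Discussion}\label{discuss}

The covariant representation of \cite{LPW} does extend to a general background, but its scalar structure functions must be replaced by a matrix on the screen. Equation (\ref{main}) gives that matrix in terms of the scalar propagator, the Jacobi fields and the Ricci tensor along one geodesic segment.

The formula inherits every symmetry of the metric and the state, and this explains the earlier counts. The matrix must be invariant under the symmetries which fix both points. For a de Sitter invariant state these act irreducibly on the screen, leaving one function. For a homogeneous and isotropic state they form $O(2)$, leaving two. For a spherically symmetric state a single reflection survives at generic pairs of points, and five components remain. The expectation of two functions in \cite{LPW} was based on the two photon polarizations. Off shell there are three, and a general background mixes all of them.

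The construction also respects causality. Subsegments of a spacelike geodesic are spacelike, so $Y$ is real at spacelike separation. Its imaginary part, which enters the Schwinger--Keldysh field equations, is supported on and inside the light cone.

Several questions remain open. We have not continued (\ref{main}) through caustics. We have not removed the initial surface terms studied in \cite{LPW}, although only one partial integration is needed to reach the field strength. The lower bound of nine applies to representations of all transverse kernels, while for the one loop kernel we have excluded only the specific form (\ref{LPWansatz}), with structure functions in $\mathcal A$. That argument also says nothing about spaces, such as Nariai, on which (\ref{hyp}) never holds. Finally, it would be useful to know whether matter contributions to the graviton self-energy admit a similar reduction to a single geodesic.

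\end{document}
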